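\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sch}{\mathbf{S}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\heq}{\rightleftarrows}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}\par\smallskip\noindent}

\title{Finite Axiomatizability by Guarded Existential Rules\\ over Finite Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}

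\begin{document}
\maketitle

\begin{abstract}
The known characterizations of finite axiomatizability by recursive existential rules either rely on infinite structures or include a locality condition that bounds the size of the rules in advance. We give a characterization that does neither. A collection of finite databases is finitely axiomatizable by guarded existential rules and negative constraints iff it is closed under duplications, direct products, retracts and bounded induced unions, and its membership problem is in non-uniform $\AC$. For linear rules, one drops the word ``induced''. We obtain preservation theorems that hold in the finite for both languages, and a circuit lower bound for every guarded theory that has no finite equivalent over databases. Rossman's homomorphism preservation theorem is the special case of negative constraints alone. The proof combines a reduction from graph connectivity with a new switching lemma for conjunctive queries. The analogous statement for unguarded rules is false.
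\end{abstract}

\section{Introduction}

To characterize a logical language is to say, without mentioning its syntax, which collections of structures it can axiomatize. For rule languages this task has two parts. One has to find operations, such as direct products, that account for the \emph{shape} of the rules. One also has to explain why \emph{finitely many} rules suffice.

Over arbitrary structures, the compactness theorem settles the second part: if a collection is axiomatized by a set of rules and also by one first-order sentence, then finitely many of the rules are enough. Databases are finite, and over finite structures this principle is false already for universal sentences~\cite{Tait59}. This paper asks what can take its place.

\subsection{Earlier Characterizations}

One line of work adds a condition with numerical parameters. Makowsky and Vardi characterized finite sets of full rules in this way~\cite{MV86}, and ten Cate and Kolaitis did so for source-to-target rules~\cite{CK09}. Console, Kolaitis and Pieris treated arbitrary, guarded and linear existential rules by means of $(n,m)$-locality~\cite{CKP21}; see~\cite{KP24} for a version over finite databases. Our starting point is the work of Calautti, Console and Pieris, who handle disjunctive rules by means of diagrammatic $(n,m,\ell)$-compatibility~\cite{CCP25}. Conditions of this kind say, in essence, that every non-member is excluded by a configuration of bounded size. They yield exact correspondences with the numbers of variables and disjuncts in the rules, but the existence of a bound is part of the hypothesis.

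A second line of work starts from a first-order sentence and applies compactness. Examples are the preservation theorems of Lutz, Piro and Wolter for description logics~\cite{LPW11}, and of Zhang, Zhang and Jiang for existential rules~\cite{ZZJ20}. The latter authors show that their comparisons between rule languages survive in the finite, whereas their passage from first-order logic to rules does not.

There are positive results in the finite that need no parameters. Linear source-to-target rules are characterized in~\cite{CK09} through the existence of universal solutions. Hosemann et al.\ show that the guarded rules true in a \emph{finite} set of databases have a finite basis~\cite{HJLR25}. Otto proves finite expressive completeness theorems for guarded logics, assuming first-order definability and invariance under bisimulations of bounded width~\cite{Otto13}. Closest to our work is Rossman's theorem that a first-order property of finite structures preserved under homomorphisms is a union of conjunctive queries~\cite{Ross08}, together with its counterpart for $\AC$ graph properties~\cite[Section~9]{Ross17}. After complementation, this characterizes finite sets of negative constraints, that is, of rules with no head.

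\subsection{Guarded Rules over Finite Databases}

We consider guarded and linear existential rules together with arbitrary negative constraints, two of the basic languages of the Datalog$^\pm$ family~\cite{CGL12}. For them, the locality condition can be replaced by a bound on computational complexity. Our results are the following.

\begin{itemize}
\item A collection of databases is finitely axiomatizable by guarded rules and negative constraints iff it has four closure properties and is in $\AC$ (Theorem~\ref{thm:guarded}). The same holds for linear rules after one closure property is strengthened (Theorem~\ref{thm:linear}). We assume no bound on the rules, no logical definition of the collection, and no uniformity of the circuits.

\item First-order properties are in $\AC$, so both languages have preservation theorems in the finite. Moreover, an infinite guarded theory either has a finite equivalent over databases or cannot be checked in $\AC$ (Corollaries~\ref{cor:pres} and~\ref{cor:compact}). This fails without guardedness (Proposition~\ref{prop:fail}).

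\item Our main tool is a Separation Theorem (Theorem~\ref{thm:sep}). If two databases satisfy the same small conjunctive queries, then small constant-depth circuits cannot separate their homomorphic equivalence classes. The first-order version is due to Rossman~\cite{Ross08}. The circuit result in~\cite{Ross17} concerns properties that are preserved under homomorphisms on all inputs, whereas our circuits are controlled only on the two classes. We give a direct, self-contained proof.
\end{itemize}

Recursion is what separates our problem from Rossman's. Every non-empty finite model of $E(x,y)\to\exists z\,E(y,z)$ contains a cycle, yet no fixed cycle maps into all such models. The axioms therefore cannot be read off from minimal models. One has to show that a database is a member as soon as each of its facts looks locally like a fact of a member, even if these local justifications are circular. We break the circularity by a reduction from graph connectivity, inside an induction on the number of constants that the unjustified facts have in common. Our characterizations do not cover disjunctive heads; see Section~\ref{sec:future}.

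\section{Preliminaries}

We write $[N]$ for $\{1,\ldots,N\}$.

\paragraph{Databases.}
A \emph{schema} $\sch$ is a finite non-empty set of predicates of positive arity, and $w$ denotes its maximum arity. A \emph{database} $I$ is a finite set of facts over $\sch$, and $\dom(I)$ is the set of constants occurring in $I$. We say that $I$ is \emph{over} $X$ if $\dom(I)\subseteq X$. By $I|X$ we denote the set of facts of $I$ whose constants all lie in $X$. A database $J\subseteq I$ is \emph{induced} in $I$ if $J=I|\dom(J)$.

Homomorphisms are defined as usual. We write $I\to J$ if one exists, and $I\heq J$ if $I\to J$ and $J\to I$. A \emph{conjunctive query} (CQ) is an existentially quantified conjunction of relational atoms, without constants or equality.

A \emph{guarded set} of $I$ is the empty set or the set of constants of a fact of $I$. A \emph{bag} is a database whose domain is one of its guarded sets. The \emph{bags of $I$} are the databases $I|G$, for $G$ a guarded set of $I$. Up to isomorphism there are finitely many bags.

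\paragraph{Rules and Theories.}
An \emph{existential rule} is a sentence $\forall\bar x\,(\phi(\bar x)\to\exists\bar z\,\psi(\bar x,\bar z))$, where $\phi$ and $\psi$ are conjunctions of constant-free relational atoms and every variable of $\bar x$ occurs in $\phi$. The body $\phi$ may be empty. The rule is \emph{guarded} if its body is empty or has an atom containing all of $\bar x$, and \emph{linear} if its body has at most one atom. A \emph{negative constraint} is a sentence $\forall\bar x\,(\phi(\bar x)\to\bot)$, with no restriction on the conjunction $\phi$. We view conjunctions of atoms as databases and vice versa.

A \emph{guarded theory} is a set of guarded rules and negative constraints, and \emph{linear theories} are defined likewise. A theory \emph{axiomatizes} the collection of all databases that satisfy it. Collections are always over a fixed schema and closed under isomorphisms. First-order quantifiers range over $\dom(I)$.

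\paragraph{Circuits.}
Circuits have NOT gates, and AND and OR gates of unbounded fan-in. The size counts all gates, including inputs. The depth counts only AND and OR gates. A circuit \emph{over $[N]$} has one input for each fact with constants in $[N]$, and thus reads a database over $[N]$. We use one classical lower bound: no family of polynomial-size constant-depth circuits decides whether an undirected graph is connected~\cite{Ajtai83,FSS84}.

\section{Model-theoretic Properties}

\subsection{Duplications, Direct Products and Retracts}

Let $f$ be a surjection from a finite set onto $\dom(I)$. The database $\{R(\bar a)\mid R(f(\bar a))\in I\}$ is a \emph{duplication} of $I$. Two constants are \emph{twins} in a database if replacing an occurrence of either by the other in a fact always gives a fact. Thus duplication adds twins.

The \emph{direct product} $I\otimes J$ consists of the facts $R((a_1,b_1),\ldots,(a_r,b_r))$ with $R(\bar a)\in I$ and $R(\bar b)\in J$. A database $I\subseteq J$ is a \emph{retract} of $J$ if some homomorphism $J\to I$ fixes $\dom(I)$ pointwise.

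A database is \emph{$\kappa$-critical} if it consists of all facts over $\kappa$ constants. As in~\cite{CKP21,CCP25}, a collection is \emph{critical} if it contains a $\kappa$-critical database for each $\kappa>0$.

\subsection{Closure Under Unions}

\begin{definition}
A collection $\C$ is \emph{closed under bounded unions} if it contains every database $I=I_1\cup\cdots\cup I_r$, with $r\ge1$ and $I_1,\ldots,I_r\in\C$, that has a homomorphism to some member of $\C$. It is \emph{closed under bounded induced unions} if this holds whenever each $I_j$ is induced in $I$.
\end{definition}

The word ``bounded'' refers to the homomorphism order and involves no number. In a critical collection every union is bounded.

\begin{lemma}\label{lem:easy}
A collection axiomatized by a guarded theory is closed under duplications, direct products, retracts and bounded induced unions. If the theory is linear, then it is closed under bounded unions.
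\end{lemma}

\begin{proof}
The first three operations preserve all existential rules: witnesses for a head are lifted, paired and retracted, respectively. In an induced union, a match of a guarded body lies in any $I_j$ that contains the image of the guard. In any union, a match of a linear body lies in some $I_j$. The head is then witnessed in $I_j$. Negative constraints are preserved because the result of each operation maps to a member.
\end{proof}

\subsection{Constant-depth Recognizability}

The closure properties alone do not imply finite axiomatizability.

\begin{example}
For each $j\ge1$, take the linear rule saying that an $E$-walk of length $j$ starts at every $x$ with $A(x)$. A database satisfies all these rules iff every $A$-element reaches a cycle. This property is not first-order, so no finite theory expresses it.
\end{example}

\begin{definition}
For integers $c,d\ge1$, a collection $\C$ is in $\AC(c,d)$ if, for all sufficiently large $N$, some circuit over $[N]$ of size at most $N^c$ and depth at most $d$ accepts exactly the members of $\C$ over $[N]$. It is in $\AC$ if this holds for some $c$ and $d$.
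\end{definition}

Every first-order definable collection is in $\AC$, by turning quantifiers into gates. The same is true of collections defined invariantly with the help of an order or other built-in relations.

\section{Finite Axiomatizability by Guarded Theories}\label{sec:guarded}

Our main result is the following.

\begin{theorem}\label{thm:guarded}
For every collection $\C$ of databases, the following are equivalent:
\begin{enumerate}
\item $\C$ is axiomatized by a finite guarded theory.
\item $\C$ is closed under duplications, direct products, retracts and bounded induced unions, and $\C$ is in $\AC$.
\end{enumerate}
When these hold, the theory can be chosen without negative constraints iff $\C$ is critical.
\end{theorem}

The direction $(1)\Rightarrow(2)$ follows from Lemma~\ref{lem:easy} and first-order definability. The last sentence holds because critical databases satisfy every existential rule and no negative constraint. For $(2)\Rightarrow(1)$ we first develop a gluing tool, then treat critical collections, and finally add negative constraints.

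\subsection{Separation and Gluing}

Write $A\equiv_m A'$ if $A$ and $A'$ satisfy the same Boolean CQs with at most $m$ variables. The next result is proved in Appendix~\ref{app:sep}.

\begin{theorem}[Separation]\label{thm:sep}
For every schema and all $c,d\ge1$, there is an $m$ such that the following holds whenever $A\equiv_m A'$. For infinitely many $N$, every circuit over $[N]$ of size at most $N^c$ and depth at most $d$ takes the same value on some $X\heq A$ and some $X'\heq A'$.
\end{theorem}

We have no control over whether $X$ and $X'$ satisfy any rules. We therefore apply the theorem to codes of databases, and glue a model onto each bag when decoding.

Let $D$ be a set of at most $w$ constants, and let $x_1,\ldots,x_w$ be placeholders. A \emph{shape} of arity $j\ge1$ is a bag $B$ with $\dom(B)\setminus D=\{x_1,\ldots,x_j\}$. We write $B[\bar a]$ for the result of replacing the placeholders by $\bar a$. Introduce a $j$-ary predicate $P_B$ for each shape. After renaming $D$ into a fixed set of $w$ constants, all these predicates belong to one schema $\sch^*$ that depends only on $\sch$. The \emph{code} of a database $A$ is
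\[
Q_A=\{P_B(\bar a)\mid \bar a \text{ is a tuple of distinct constants outside } D \text{ and } B[\bar a] \text{ is a bag of } A\}.
\]
A \emph{kit} for $(A,D)$ consists of
\begin{itemize}
\item a database $K_0$ with $K_0|D=A|D$, and
\item for each shape $B$ occurring in $Q_A$, a database $K_B$ in which $B$ is induced, such that $\dom(K_B)\cap D\subseteq\dom(B)$.
\end{itemize}
Given an $\sch^*$-database $Q$, renamed apart from $D$ and $K_0$, we put
\[
F(Q)=K_0\ \cup\bigcup_{P_B(\bar a)\in Q}K_B[\bar a].
\]
Here $K_B[\bar a]$ replaces the placeholders of $B$ by $\bar a$, keeps the constants of $D$, and makes all other constants fresh and private to this copy. Shapes that do not occur in $Q_A$ are ignored. We call $K_0$ and the databases $K_B[\bar a]$ the \emph{parts} of $F(Q)$.

\begin{lemma}[Gluing]\label{lem:glue}
There is a number $n=n(\sch,c,d)\ge w$ such that, for all $A$ and $D$, there is a $Q_0\subseteq Q_A$ with at most $n$ constants for which the following hold for every kit.
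\begin{enumerate}
\item[(a)] If $Q\to Q_A$, then every part is induced in $F(Q)$.
\item[(b)] If $Q_A\to Q$, then some homomorphism $A\to F(Q)$ fixes $D$.
\item[(c)] For every $\C\in\AC(c,d)$, there are $Q\heq Q_A$ and $Q'\heq Q_0$ such that $F(Q)\in\C$ iff $F(Q')\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend a homomorphism $f:Q\to Q_A$ by the identity on $D$. Let $\alpha$ be a fact of one part whose constants all occur in a second part. These constants lie in $D\cup\dom(Q)$. Hence $\alpha$ belongs to $K_0|D$ or to $B'[\bar a']$ for some $P_{B'}(\bar a')\in Q$, and so $f(\alpha)\in A$. If the second part is $K_0$, then $\alpha$ is over $D$ and lies in $A|D\subseteq K_0$. If it is $K_B[\bar a]$, then $\alpha$ is over $\dom(B[\bar a])$. As $f$ maps $B[\bar a]$ isomorphically onto a bag of $A$, we get $\alpha\in B[\bar a]$.

(b) Extend the given homomorphism by the identity on $D$. Each fact of $A$ lies in $A|D\subseteq K_0$ or in $B[\bar a]$ for some $P_B(\bar a)\in Q_A$, so it is preserved.

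(c) Take $m$ from Theorem~\ref{thm:sep} for $\sch^*$, $wc+1$ and $d+1$. Let $Q_0$ be the union of one match of each Boolean CQ with at most $m$ variables that holds in $Q_A$. Then $Q_0\equiv_m Q_A$, and $|\dom(Q_0)|$ is at most some $n\ge w$ that depends only on $\sch,c,d$.

As $Q$ ranges over the databases over $[N]$, the databases $F(Q)$ are over a fixed set of $O(N^w)$ constants. The presence of each fact in $F(Q)$ is either constant or a disjunction of input bits. Thus ``$F(Q)\in\C$'' is decided in depth $d+1$ and size $O(N^{wc})$. The hidden constant depends on the kit, but the size is at most $N^{wc+1}$ for large $N$. Now apply Theorem~\ref{thm:sep}.
\end{proof}

It is essential that $n$ does not depend on the kit. Our kits will be built from the very database whose membership is in question.

\subsection{Critical Collections}

\begin{proposition}\label{prop:critical}
Let $\C\in\AC(c,d)$ be critical and have the closure properties in Theorem~\ref{thm:guarded}. Then $\C$ is axiomatized by the set $\Sigma$ of all guarded rules that hold in $\C$ and have at most $n=n(\sch,c,d)$ existential variables.
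\end{proposition}

The set $\Sigma$ is finite up to renaming. In this subsection, \emph{model} means a database satisfying $\Sigma$. Members of $\C$ are models, and we must prove the converse.

Say that a homomorphism $g:X\to Y$ \emph{factors} if it is a composition $X\to J\to Y$ with $J\in\C$. This property survives composition with homomorphisms on either side. A guarded set $G$ is \emph{good in $Y$} if the inclusion $Y|G\to Y$ factors.

\begin{lemma}\label{lem:good}
If all guarded sets of $Y$ are good in $Y$, then $Y\in\C$.
\end{lemma}

\begin{proof}
For each guarded set $G$, factor the inclusion through some $J_G\in\C$. The first map is injective, so we may assume that $Y|G\subseteq J_G$ and that the other constants of $J_G$ are fresh and private. The maps $J_G\to Y$ combine into a retraction of $W=\bigcup_G J_G$ onto $Y$. For $G'\ne G$, a fact of $J_{G'}$ over $\dom(J_G)$ is over $G\cap G'$. It is fixed by the retraction, so it lies in $Y|G$. Hence each $J_G$ is induced in $W$. It follows that $W\in\C$, and then $Y\in\C$.
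\end{proof}

Call $D\subseteq\dom(M)$ \emph{redundant} in $M$ if every constant of $D$ has a twin in $\dom(M)\setminus D$. The following statement carries the induction.

\begin{lemma}\label{lem:main}
Let $M$ be a model, let $D$ be redundant in $M$, and let $h:M\to Y$ be a homomorphism to any database. If the restriction of $h$ to $M|G$ factors for every guarded set $G\not\supseteq D$, then it factors for every guarded set $G$.
\end{lemma}

For $D=\emptyset$ the hypothesis is vacuous. Taking $h$ to be the identity and applying Lemma~\ref{lem:good} then gives Proposition~\ref{prop:critical}.

We prove Lemma~\ref{lem:main} by downward induction on $|D|$. It is trivial for $|D|>w$, because no guarded set contains $D$. Fix $M,D,h,Y$ with $|D|\le w$, and assume the lemma for all larger redundant sets, in all models and with all targets. There are three steps:
\begin{enumerate}
\item We choose, for each bag, a member of $\C$ that extends it. This uses direct products.
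\item We show that the guarded sets containing $D$ become good once a certain member of $\C$ is attached at $D$ alone. This uses the induction hypothesis and the lower bound for connectivity.
\item We shrink the attached member until it maps back into $M$. This uses the Gluing Lemma.
\end{enumerate}

\step{Step 1: Completions}
For a finite family $\U$ of databases and a bag $B$, let $\Pi_\U(B)$ be the direct product with one factor $U$ for each $U\in\U$ and each homomorphism $g:B\to U$. This is a standard construction; compare~\cite{HJLR25}. We use it only when some $g$ is injective, and we identify $B$ with its image under $b\mapsto(g(b))_g$. Each $g$ then extends to $\Pi_\U(B)$, namely to the corresponding projection. If some $g$ is an isomorphism onto an induced subdatabase, then $B$ is induced in $\Pi_\U(B)$.

Choose a finite $\U\subseteq\C$ that contains
\begin{itemize}
\item a $w$-critical database,
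\item a counterexample to each guarded rule outside $\Sigma$ with at most $n$ existential variables, and
\item for each homomorphism from a bag to $Y$ that factors, a member through which it factors.
\end{itemize}
The \emph{completion} of a bag $B$ is $J_B=\Pi_\U(B)\in\C$. Completions have three properties.
\begin{enumerate}
\item[(J1)] If $P\subseteq J_B$ has at most $n$ constants outside $\dom(B)$, then every homomorphism from $B$ to a model extends to $B\cup P$.
\item[(J2)] Every homomorphism $B\to Y$ that factors extends to $J_B$.
\item[(J3)] Every homomorphism $B\to B'$ between bags extends to a homomorphism $J_B\to J_{B'}$.
\end{enumerate}
For (J1), the rule with body $B$ and head $P$ holds throughout $\U$, so it belongs to $\Sigma$. Property (J2) follows from the choice of $\U$. For (J3), extend the map separately in each factor of $J_{B'}$. Applying (J1) to $P=J_B|\dom(B)$ shows that every bag of a model is induced in its completion.

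Let $X$ be a database each of whose bags is a bag of some model. To \emph{complete} a guarded set $G$ of $X$ is to add a copy of $J_{X|G}$ whose constants outside $G$ are fresh. If we complete any family of guarded sets, then $X$ and all added copies are induced in the result. In particular, the guarded sets of the added copies are good.

For a model $L$ in which $D$ is redundant, let $L^\circ$ be obtained by completing all guarded sets $G\not\supseteq D$. Let $L^\bullet$ be obtained by completing all guarded sets and then making every constant outside $D$ fresh. Thus $L^\circ$ and $L^\bullet$ share only the constants of $D$. By Lemma~\ref{lem:good}, we have $L^\bullet\in\C$.

\step{Step 2: Reduction from connectivity}
Reductions from connectivity are a familiar tool for constraint satisfaction problems that are not first-order~\cite{LT09}. Here we use one to produce a member of $\C$.

\begin{claim}\label{cl:conn}
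If $D$ is redundant in a model $L$, then the inclusion $L\to L^\circ\cup L^\bullet$ factors.
\end{claim}

\begin{proof}
Duplicate $L$ by making $N$ copies of each constant outside $D$. Call the set of $v$-th copies \emph{layer $v$}. For a graph $\Gamma$ on $[N]$, let $L[\Gamma]$ keep those facts of this duplication whose constants outside $D$ lie in one layer or in two adjacent layers. Every bag of $L[\Gamma]$ is a bag of the full duplication, which is a model. Obtain $E(\Gamma)$ from $L[\Gamma]$ by completing each guarded set that omits a constant of $D$, and each guarded set that lies within $D$ and layer $1$.

We first show that $E(\Gamma)\in\C$ if $\Gamma$ is connected. Call a vertex $v$ good if all guarded sets within $D$ and layer $v$ are good in $E(\Gamma)$. Vertex $1$ is good. Suppose that $v$ is good and $u$ is adjacent to $v$. We show that every guarded set $G$ within $D$ and layers $u,v$ is good, by induction on the size of its intersection $T$ with layer $u$.

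The case $T=\emptyset$ is our assumption. Otherwise, let $L'$ be the restriction of $E(\Gamma)$ to $D$, $T$ and layer $v$. It is a duplication of $L$, hence a model. The set $D\cup T$ is redundant in $L'$, since each of its constants has a twin in layer $v$. A guarded set of $L'$ that does not contain $D\cup T$ either omits a constant of $D$ or meets layer $u$ in a proper subset of $T$. In both cases it is good in $E(\Gamma)$. Since $|D\cup T|>|D|$, we may apply Lemma~\ref{lem:main} to the inclusion $L'\to E(\Gamma)$, and $G$ is good.

In particular $u$ is good. By connectivity all vertices are good, and the same argument covers the guarded sets that meet two layers. Lemma~\ref{lem:good} gives $E(\Gamma)\in\C$.

The databases $E(\Gamma)$ are over a fixed set of $O(N^2)$ constants, and the presence of each fact depends on at most one edge of $\Gamma$. Hence ``$E(\Gamma)\in\C$'' is an $\AC$ property of graphs. It cannot coincide with connectivity, so $E(\Gamma)\in\C$ for some disconnected $\Gamma$.

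For this $\Gamma$, map the layers in the component of vertex $1$ to the copy of $L$ in $L^\bullet$, map all other layers to $L\subseteq L^\circ$, and fix $D$. This is a homomorphism on $L[\Gamma]$. It sends each completed guarded set to one that is completed in $L^\circ$ or $L^\bullet$. By (J3) it extends to a homomorphism $E(\Gamma)\to L^\circ\cup L^\bullet$. Finally, embed $L$ into $E(\Gamma)$ using a layer outside the component of vertex $1$. The composition is the required inclusion.
\end{proof}

\step{Step 3: Shrinking the attached member}
Call a shape $B$ \emph{full} if $D\subseteq\dom(B)$, $B|D=M|D$, $B$ is a bag of some model, and some homomorphism $B\to M$ fixes $D$. For a full shape $B$, take the product of $J_B$ with one copy of $M$ for each homomorphism $B\to M$ fixing $D$. Identify $B$ with its diagonal image, and add a new twin for each constant of $D$. The result $Z_B$ is a model in which $B$ is induced and $D$ is redundant. Moreover,
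\begin{equation}\label{eq:univ}
\text{every homomorphism } B\to M \text{ fixing } D \text{ extends to } Z_B.
\end{equation}

Let $A$ be the union of $M^\bullet$ and all $Z_B^\bullet$, for $B$ full. These members of $\C$ share only the constants of $D$, and each restricts to $M|D$ there. So the union is induced, $A\in\C$, and $A|D=M|D$. We also have that
\begin{equation}\label{eq:local}
\text{every } P\subseteq A \text{ with at most } n \text{ constants outside } D \text{ maps to } M, \text{ fixing } D.
\end{equation}
Indeed, (J1) folds the portion of $P$ in each completion into the copy of $M$ or $Z_B$ to which that completion is attached. By~\eqref{eq:univ}, each of these copies maps to $M$, fixing $D$.

Since $n\ge w$, it follows that every shape occurring in $Q_A$ whose domain contains $D$ is full. Define a kit for $(A,D)$ by
\[
K_0=M^\circ,\qquad K_B=Z_B^\circ\ \text{ if } D\subseteq\dom(B),\qquad K_B=J_B\ \text{ otherwise}.
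\]

\begin{claim}
If $Q\heq Q_A$, then $F(Q)\in\C$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:glue}(a), every bag of $F(Q)$ is a bag of a part. If it is a bag of a completion, its domain is good. Otherwise the part is a copy of $L^\circ$, where $L$ is $M$ or some $Z_B$, and the bag lies in the copy of $L$. Since $L^\bullet\subseteq A$, Lemma~\ref{lem:glue}(b) gives a homomorphism $L^\bullet\to F(Q)$ fixing $D$. The embedding of $L^\circ$ onto our part therefore extends to $L^\circ\cup L^\bullet$. By Claim~\ref{cl:conn}, its restriction to $L$ factors, so the domain of the bag is good. Now apply Lemma~\ref{lem:good}.
\end{proof}

By Lemma~\ref{lem:glue}(c), there is a $Q'\heq Q_0$ with $F(Q')\in\C$. We have $M\subseteq F(Q')$, so it suffices to extend $h$ to $F(Q')$.

Compose a homomorphism $Q'\to Q_0$ with the map that~\eqref{eq:local} provides for $A|(D\cup\dom(Q_0))$. This gives a map $f$ from $D\cup\dom(Q')$ to $\dom(M)$ that fixes $D$ and is a homomorphism on $B[\bar a]$ for every $P_B(\bar a)\in Q'$. Extend $f$ by the identity on $M$, and by~\eqref{eq:univ} on each copy of a $Z_B$. Whenever a constant outside $D$ is sent into $D$, send it instead to a twin of its image outside $D$. The map $f$ remains a homomorphism and remains the identity on $M$.

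What is left of $F(Q')$ consists of completions, each attached to a bag whose domain $G$ omits a constant of $D$. The set $f(G)$ is guarded in $M$ and omits the same constant. By the hypothesis on $h$, the restriction of $h\circ f$ to this bag factors. By (J2), it extends to the completion. The new constants of different completions are disjoint, so together we obtain a homomorphism $F(Q')\to Y$ that extends $h$. Thus $h$ itself factors. This proves Lemma~\ref{lem:main}, and with it Proposition~\ref{prop:critical}.

\subsection{Adding Negative Constraints}\label{sec:neg}

We can now prove $(2)\Rightarrow(1)$ of Theorem~\ref{thm:guarded}. Let $\C\in\AC(c,d)$ have the four closure properties, and put $n=n(\sch,c+1,d+1)$. Let $\Sigma$ consist of the guarded rules with at most $n$ existential variables that hold in $\C$. Let $\Sigma^\bot$ consist of the negative constraints with at most $n$ variables that hold in $\C$. We show that $\Sigma\cup\Sigma^\bot$ axiomatizes $\C$.

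\begin{claim}\label{cl:bounded}
If $I\models\Sigma$ and $I\to U$ for some $U\in\C$, then $I\in\C$.
\end{claim}

\begin{proof}
Let $\C_U=\{X\mid X\otimes U\in\C\}$. This collection contains $\C$ and is in $\AC(c+1,d+1)$. It is critical, because the product of a critical database with $U$ is a duplication of $U$. It is closed under products, because $X\otimes X'\otimes U$ is isomorphic to a retract of $(X\otimes U)\otimes(X'\otimes U)$. Multiplication by $U$ preserves duplications, retracts and induced unions, and its results map to $U$. So $\C_U$ has the other closure properties too.

By Proposition~\ref{prop:critical}, a subset of $\Sigma$ axiomatizes $\C_U$. Hence $I\otimes U\in\C$. Given $g:I\to U$, the map $a\mapsto(a,g(a))$ embeds $I$ as a retract of $I\otimes U$, and so $I\in\C$.
\end{proof}

Let $I\models\Sigma\cup\Sigma^\bot$, and take $Q_0$ from Lemma~\ref{lem:glue} with $A=I$ and $D=\emptyset$. The database $I|\dom(Q_0)$ maps to some $U\in\C$, since otherwise it would be the body of a constraint in $\Sigma^\bot$. Use the kit
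\[
K_0=I\otimes U,\qquad K_B=\Pi_{\{I,U\}}(B).
\]
All these databases satisfy $\Sigma$. If $Q'\heq Q_0$, then $F(Q')$ is an induced union of models of $\Sigma$ by Lemma~\ref{lem:glue}(a), and hence satisfies $\Sigma$. It also maps to $U$: send $\dom(Q')$ to $U$ through $I|\dom(Q_0)$, and extend to each part by a projection. So $F(Q')\in\C$ by Claim~\ref{cl:bounded}.

By Lemma~\ref{lem:glue}(c), some $Q\heq Q_I$ has $F(Q)\in\C$. By Lemma~\ref{lem:glue}(b), we have $I\to F(Q)$. A second application of Claim~\ref{cl:bounded} gives $I\in\C$, which completes the proof of Theorem~\ref{thm:guarded}.

\section{Finite Axiomatizability by Linear Theories}

\begin{theorem}\label{thm:linear}
For every collection $\C$ of databases, the following are equivalent:
\begin{enumerate}
\item $\C$ is axiomatized by a finite linear theory.
\item $\C$ is closed under duplications, direct products, retracts and bounded unions, and $\C$ is in $\AC$.
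\end{enumerate}
When these hold, the theory can be chosen without negative constraints iff $\C$ is critical.
\end{theorem}

\begin{proof}
Only $(2)\Rightarrow(1)$ needs a new argument. We know that $\C$ is axiomatized by the theory $\Sigma\cup\Sigma^\bot$ of Section~\ref{sec:neg}. Let $I$ satisfy $\Sigma^\bot$ and the linear rules of $\Sigma$. We show that $I$ satisfies each $\sigma\in\Sigma$. We may assume that the body $B$ of $\sigma$ is non-empty. Let $g:B\to I$ be a match.

Since $I\models\Sigma^\bot$ and $n\ge w$, the bag $B$ maps to some $U\in\C$. Passing to a duplication of $U$, we may assume $B\subseteq U$. Choose a finite $\U\subseteq\C$ that contains $U$ and a counterexample to each linear rule outside $\Sigma$ with at most $n$ existential variables. For each fact $\alpha\in B$, let $J_\alpha$ be a copy of $\Pi_\U(\{\alpha\})$ whose constants outside $\alpha$ are fresh and private.

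The union $W=\bigcup_\alpha J_\alpha$ contains $B$ and maps to $U$, so $W\in\C$. Hence the inclusion of $B$ extends to a match of the head of $\sigma$ in $W$. Its image $P$ has at most $n$ constants outside $\dom(B)$. For each $\alpha$, the linear rule with body $\alpha$ and head $P\cap J_\alpha$ holds throughout $\U$. It thus belongs to $\Sigma$ and holds in $I$. Therefore $g$ extends to each $P\cap J_\alpha$, and so to $P$. This witnesses the head of $\sigma$ in $I$.
\end{proof}

\section{Consequences and Limits}

\subsection{Preservation and Lower Bounds}

Applying Theorems~\ref{thm:guarded} and~\ref{thm:linear} to the finite models of a sentence gives the following.

\begin{corollary}\label{cor:pres}
A first-order sentence is equivalent over finite databases to a finite guarded theory iff its finite models are closed under duplications, direct products, retracts and bounded induced unions. The same holds for linear theories and bounded unions. Both statements extend to order-invariant first-order sentences.
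\end{corollary}

Combining the two theorems with Lemma~\ref{lem:easy} gives a substitute for compactness.

\begin{corollary}\label{cor:compact}
For every guarded (linear) theory $\Theta$, possibly infinite, exactly one of the following holds: $\Theta$ is equivalent over finite databases to a finite guarded (linear) theory, or deciding whether a database satisfies $\Theta$ is not in non-uniform $\AC$.
\end{corollary}

To recover Rossman's theorem, let $\C$ be the complement of an $\AC$ collection that is closed under homomorphisms. Then $\C$ has all the closure properties, so a finite guarded theory axiomatizes it. Consider a rule of this theory with body $B$. If $B\notin\C$, it can be replaced by $B\to\bot$. If $B\in\C$, its head is witnessed inside $B$, so it is a tautology. Only negative constraints remain.

The Separation Theorem also applies to query answering under a promise. For an ontology of disjunctive existential rules and negative constraints, entailment of a Boolean CQ is preserved under homomorphisms, and consistency is preserved under inverse homomorphisms. The next statement says that $\AC$ data complexity on consistent databases already forces rewritability into a union of CQs on those databases.

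\begin{corollary}
Let $q$ be a Boolean query preserved under homomorphisms, and let $\mathcal P$ be a collection such that $I\to J\in\mathcal P$ implies $I\in\mathcal P$. If polynomial-size constant-depth circuits compute $q$ correctly on $\mathcal P$, then $q$ agrees on $\mathcal P$ with a finite union of CQs.
\end{corollary}

\begin{proof}
Take $m$ from Theorem~\ref{thm:sep}. Let $A\in\mathcal P$ satisfy $q$. As in Lemma~\ref{lem:glue}, choose $A_0\subseteq A$ of bounded size with $A_0\equiv_m A$. The homomorphic equivalence classes of $A$ and $A_0$ lie in $\mathcal P$, and $q$ is constant on each. By Theorem~\ref{thm:sep}, $A_0$ satisfies $q$. So we may take the union of the CQs given by the databases of that bounded size that satisfy $q$.
\end{proof}

\subsection{Limits}

The class $\AC$ cannot be replaced by logarithmic space. The databases that map to $\{E(0,1),E(1,0)\}$ have all our closure properties and are recognizable in logarithmic space~\cite{Rein08}, but two-colourability is not first-order.

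Guardedness cannot be dropped either. We use the following result of Ham and Jackson~\cite{HJ22}: there is a finite algebra of finite signature such that the class $\mathcal V$ of finite members of the variety it generates is definable among finite algebras by a first-order sentence, but by no $\forall^*\exists^*$ sentence.

\begin{proposition}\label{prop:fail}
Some first-order definable collection is axiomatized by an infinite set of existential rules, but by no finite set of existential rules and negative constraints, even if disjunctive heads are allowed.
\end{proposition}

\begin{proof}
Use a binary predicate $E$ and a predicate $R_f$ for the graph of each operation $f$. Existential rules express that $E$ is an equivalence relation on the domain, that $E$-related constants are twins, and that each $R_f$ is total and functional up to $E$. Each identity true in $\mathcal V$ becomes a rule with an $E$-atom as its head. A non-empty database satisfies all these rules iff it satisfies those of the first group and its quotient by $E$ belongs to $\mathcal V$. This is a first-order property. From a finite axiomatization, replacing $E$ by equality and $R_f(\bar x,y)$ by $f(\bar x)=y$ would give a $\forall^*\exists^*$ definition of $\mathcal V$.
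\end{proof}

\section{Future Work}\label{sec:future}

We do not know whether Corollary~\ref{cor:compact} extends to the guarded and linear disjunctive rules of~\cite{CCP25}. The main obstacle is Step~3. There, products provide a single model $Z_B$ that maps into $M$ wherever $B$ does, and with disjunction no such model need exist. We also leave open the case of frontier-guarded rules, where bodies and heads are both unbounded. Finally, the bound $n(\sch,c,d)$ obtained here is computable but very large. It would be interesting to bound the tree-depth of the heads polynomially, as~\cite{Ross17} does for unions of CQs.

\appendix

\section{Proof of the Separation Theorem}\label{app:sep}

Fix a schema. For a database $X$ and a tuple $\bar a$ of constants, not necessarily from $\dom(X)$, let $\tp_k(X,\bar a)$ be the set of CQs $q(\bar x)$ with at most $k$ quantified variables such that $X\models q(\bar a)$. A query need not mention all of $\bar x$.

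A Boolean function on the databases over $[N]$ is \emph{$k$-local} if, for some fixed tuple $\bar a$ of $k$ distinct constants, its value on $X$ is determined by $\tp_k(X,\bar a)$. The inputs of a circuit are $w$-local, and negation preserves $k$-locality. The next lemma deals with one layer of gates.

\begin{lemma}[Switching]\label{lem:switch}
For all $k,c\ge1$ there are $k',e\ge1$ such that the following holds for all sufficiently large $\nu$ and $N=\nu^e$. Suppose we are given at most $N^c$ functions on the databases over $[N]$, each a disjunction of $k$-local functions. Then there is a map $T$ from databases over $[\nu]$ to databases over $[N]$ such that $T(X)\heq X$ for all $X$, and $\Phi\circ T$ is $k'$-local for each given function $\Phi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
We show by induction on $j$ that there are $k_j$ and $e_j$ with the following property. For large $\nu$ and every circuit over $[\nu^{e_j}]$ of size at most $\nu^{ce_j}$, there is a map $T$ on the databases over $[\nu]$, with $T(X)\heq X$, that makes all gates of depth at most $j$ into $k_j$-local functions.

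For $j=0$ take $k_0=w$, $e_0=1$ and the identity. For the induction step, take $k'$ and $e$ from Lemma~\ref{lem:switch} for $k_j$ and $ce_j$, and put $k_{j+1}=k'$ and $e_{j+1}=ee_j$. Apply the induction hypothesis with $\nu^e$ in place of $\nu$. Each gate of depth at most $j+1$ becomes a disjunction of $k_j$-local functions or the negation of one. Now compose with the map from the lemma.

Put $m=k_d$. After applying $T$, the output of the circuit is determined by $\tp_m(X,\bar a)$ for some $\bar a$. For large $\nu$, we may place copies of $A$ and $A'$ in $[\nu]$ so that they avoid $\bar a$. A CQ that mentions a free variable is then false in both copies, and the copies agree on all other CQs because $A\equiv_m A'$. So the circuit takes the same value on their images under $T$.
\end{proof}

It remains to prove Lemma~\ref{lem:switch}. As in~\cite{Ross08}, we attach to $X$ a fresh copy of every small query that holds in it. We then duplicate the elements at random. The probabilities are chosen so that a witness involving a constant outside a given set can always be replaced by a far more likely witness that involves no such constant.

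\step{Step 1: Attaching patterns}
Let $t$ be the number of CQs in $k$ fixed free variables and $k$ fixed quantified variables, and put $s=k+kt$. Fix $s$ variables. A \emph{pattern} is a non-empty set $P$ of atoms over these variables and the constants $[\nu]$ such that $P$ has at most $s$ terms, each atom contains a variable, and any two variables are joined by a path of variables. Consecutive terms on a path must share an atom. A pattern \emph{holds} in $X$ if it has a homomorphism to $X$ that fixes its constants.

An \emph{item} is one of the following:
\begin{itemize}
\item a constant $v\in[\nu]$, with support $\{v\}$;
\item a triple $(P,i,y)$, where $P$ is a pattern, $i\in[k+1]$ is a \emph{tag}, and $y$ is a variable of $P$; its support is the set of constants of $P$;
\item a special symbol $*$, with empty support.
\end{itemize}
The support $\supp(\bar a)$ of a tuple is the union of the supports of its entries. For large $\nu$ there are at most $\nu^{s+1}$ items.

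Let $P^i$ be obtained from $P$ by replacing each variable $y$ by $(P,i,y)$. For $X$ over $[\nu]$, let $X^+$ be the union of $X$ and all $P^i$ such that $P$ holds in $X$. Each such $P^i$ can be folded into $X$ independently of the others, so $X$ is a retract of $X^+$.

\begin{claim}\label{cl:local}
For a fixed $k$-tuple $\bar a$ of items, $\tp_k(X^+,\bar a)$ is determined by $\tp_s(X,\bar u)$, where $\bar u$ lists $\supp(\bar a)$.
\end{claim}

\begin{proof}
Fold into $X$ all copies $P^i$ that contain no triple from $\bar a$. This does not change the type of $\bar a$. Which of the other copies are present is determined by $\tp_s(X,\bar u)$. To match a CQ, first choose which atoms go to which facts of these copies. This assigns triples or constants of $\bar u$ to the variables of those atoms. The remaining atoms must go to $X$. That is impossible if one of them contains a triple or $*$. Otherwise it amounts to a CQ about $\bar u$ with at most $k$ quantified variables.
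\end{proof}

For a triple $(P,i,y)$, the \emph{distance} to a constant of $P$ is the length of a shortest path in $P$ from $y$ to that constant whose other terms are all variables. It lies between $1$ and $s$. A constant has distance $0$ to itself. The \emph{profile} of an item $a$ is $(\pi_0(a),\ldots,\pi_s(a))$, where $\pi_j(a)$ counts the constants of its support at distance at most $j$.

The \emph{level} $\lev(a)$ is the number of vectors in $\{0,\ldots,s\}^{s+1}$ that are lexicographically smaller than the profile of $a$. It is less than $\Lambda=(s+1)^{s+1}$. For $k$-tuples of items, write $\bar z\preceq\bar a$ if at each position $p$ either $z_p=a_p$ or $\lev(z_p)<\lev(a_p)$.

\begin{claim}\label{cl:imitate}
Let $X$ be over $[\nu]$, let $\bar a$ be a $k$-tuple of items, and let $U\subseteq[\nu]$. There is a $\bar z\preceq\bar a$ such that $\tp_k(X^+,\bar z)=\tp_k(X^+,\bar a)$, $\supp(\bar z)\subseteq U$, and $z_p=a_p$ whenever $\supp(a_p)\subseteq U$.
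\end{claim}

\begin{proof}
Call an item \emph{foreign} if its support is not contained in $U$. A fact of $X^+$ that contains a foreign item contains only foreign items and constants of $U$.

Choose one match of each CQ in $\tp_k(X^+,\bar a)$, and let $W\subseteq X^+$ be the union of their images. It has at most $s$ items. Take the facts of $W$ that contain a foreign item, rename the foreign items $b$ injectively to variables $y_b$, and group the resulting atoms by the connected components of the variables. This gives patterns $P_1,\ldots,P_r$ with constants in $U$. They hold in $X$, because $X^+$ retracts onto $X$.

Choose a tag $i$ that does not occur in $\bar a$. For a foreign item $b$ of $W$, put $f(b)=(P_j,i,y_b)$, where $P_j$ contains $y_b$. Let $f$ send all other foreign items to $*$, and fix the non-foreign ones. Put $\bar z=f(\bar a)$.

Since $f$ maps $W$ into $X^+$, we have $\tp_k(X^+,\bar a)\subseteq\tp_k(X^+,\bar z)$. Conversely, the map that sends each $(P_j,i,y_b)$ to $b$ and fixes all other items is an endomorphism of $X^+$. By the choice of the tag, it sends $z_p$ to $a_p$ whenever $z_p\ne*$. As $*$ occurs in no fact, a CQ true of $\bar z$ mentions no position with $z_p=*$. This gives the reverse inclusion.

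It remains to show that $\lev(z_p)<\lev(a_p)$ when $a_p$ is foreign. If $z_p=*$, this holds because $a_p$ has a non-zero profile. If $a_p$ is a constant, then $\pi_0$ drops from $1$ to $0$. Otherwise $a_p=(P,i',y)$ and $z_p$ is a triple. Let $\delta$ be the least distance from $a_p$ to a constant outside $U$.

Consider a constant $u$ at distance $j\le\delta$ from $z_p$. Then $u\in U$, and $W$ has a path of length $j$ from $a_p$ to $u$ whose inner items are foreign. Up to its first constant, this path stays inside $P^{i'}$. That first constant cannot be an inner item, for it would lie outside $U$ at distance less than $\delta$ from $a_p$. So $u$ is at distance at most $j$ from $a_p$. Hence $\pi_j(z_p)\le\pi_j(a_p)$ for all $j\le\delta$. The inequality is strict for $j=\delta$, since $\pi_\delta(a_p)$ also counts a constant outside $U$. Thus the profile of $z_p$ is lexicographically smaller.
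\end{proof}

\step{Step 2: A random duplication}
Put
\[
\kappa=k(s+1)+1,\qquad e=\kappa\Lambda+s+2,\qquad \beta=ec+\kappa,\qquad N=\nu^e.
\]
Choose a map $\rho$ from $[N]$ to the items by drawing its values independently, where item $a$ has probability proportional to $\nu^{-\kappa\,\lev(a)}$. Each item has probability at least $\nu/N$. So $\rho$ is surjective except with probability at most $\nu^{s+1}\exp(-\nu)$. The next claim is proved by an encoding argument in the style of Razborov~\cite{Razb95}.

\begin{claim}\label{cl:encode}
Let $H\subseteq[N]^k$ consist of tuples with distinct entries, and let $\bar z$ be a $k$-tuple of items. With probability at least $1-\nu^{-\beta}$, one of the following holds:
\begin{enumerate}
\item[(i)] $\bar z\in\rho(H)$;
\item[(ii)] there is a set $E$ of at most $\beta k$ items such that every $\bar a\in\rho(H)$ with $\bar z\preceq\bar a$ has a position $p$ with $a_p\ne z_p$ and $a_p\in E$.
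\end{enumerate}
\end{claim}

\begin{proof}
Order $H$ linearly, and let $\rho$ satisfy neither (i) nor (ii). Call $\bar v\in H$ \emph{near} if $\bar z\preceq\rho(\bar v)$, and call its entry $v_p$ \emph{wrong} if $\rho(v_p)\ne z_p$. Every near tuple has a wrong entry, since (i) fails.

For $j=1,\ldots,\beta$, let $\bar v^j$ be the first near tuple none of whose wrong entries occurs in $\bar v^1,\ldots,\bar v^{j-1}$. It exists, for otherwise the $\rho$-images of the entries of the earlier tuples would witness (ii). Let \emph{change $j$} redefine $\rho$ to be $z_p$ at each wrong entry $v^j_p$ of $\bar v^j$. Different changes affect disjoint sets of arguments. Let $\rho_j$ be $\rho$ with changes $j,\ldots,\beta$ applied, so that $\rho_{\beta+1}=\rho$. Each redefinition lowers a level, and therefore $\Pr[\rho_1]\ge\nu^{\kappa\beta}\Pr[\rho]$.

We claim that $\bar v^j$ is the first tuple of $H$ that $\rho_j$ sends to $\bar z$. It is sent to $\bar z$ because the later changes avoid its entries. Conversely, suppose $\rho_j(\bar v)=\bar z$. Then $\bar v$ is near, and each of its wrong entries is affected by one of the changes $j,\ldots,\beta$. These entries do not occur in $\bar v^1,\ldots,\bar v^{j-1}$, so $\bar v$ does not precede $\bar v^j$.

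Consequently, $\rho_j$ and the tuple of items $\rho(\bar v^j)$ determine $\rho_{j+1}$. So at most $\nu^{(s+1)k\beta}$ failing maps $\rho$ have the same $\rho_1$. The total probability of the failing maps is thus at most $\nu^{(s+1)k\beta-\kappa\beta}=\nu^{-\beta}$.
\end{proof}

Each given function $\Phi$ can be written as
\[
\Phi(X)=\bigvee_\tau\ \bigvee_{\bar v\in H_{\Phi,\tau}}[\,\tp_k(X,\bar v)=\tau\,],
\]
where $\tau$ ranges over the at most $2^t$ types, and $H_{\Phi,\tau}\subseteq[N]^k$ consists of tuples with distinct entries. There are at most $2^t\nu^{\beta-1}$ triples $(\Phi,\tau,\bar z)$. For large $\nu$ we may therefore fix a surjective $\rho$ that satisfies the conclusion of Claim~\ref{cl:encode} for every $H_{\Phi,\tau}$ and every $\bar z$. Define
\[
T(X)=\{R(\bar v)\mid R(\rho(\bar v))\in X^+\}.
\]
This is a duplication of $X^+$. Hence $T(X)\heq X$, and $\tp_k(T(X),\bar v)=\tp_k(X^+,\rho(\bar v))$ for all $\bar v$.

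\step{Step 3: Bounding the supports}
Fix $\Phi$ and $\tau$, and put $G=\rho(H_{\Phi,\tau})$. Call $\bar a\in G$ \emph{essential} if, for some $X$, it has type $\tau$ in $X^+$ and no other $\bar z\in G$ with $\bar z\preceq\bar a$ has type $\tau$ in $X^+$. Whenever some tuple of $G$ has type $\tau$ in $X^+$, so does an essential one: take one with the least sum of levels. We show that the essential tuples have a number of distinct supports that is bounded independently of $\nu$.

Let $\mu$ bound the number of $k$-tuples of items with support inside a given set of at most $ks$ constants. It does not depend on $\nu$. Put $r=\mu\beta k$. The sunflower lemma~\cite{ER60} states that, among more than $j!\,r^j$ distinct sets of size $j$, there are $r+1$ whose pairwise intersections are all equal. Supports have size at most $ks$.

Suppose there are more than $(ks+1)\,(ks)!\,r^{ks}$ distinct supports. Then there are essential tuples $\bar a^0,\ldots,\bar a^r$ and a set $U$ contained in all their supports such that the sets $\supp(\bar a^j)\setminus U$ are non-empty and pairwise disjoint. Apply Claim~\ref{cl:imitate} to each $\bar a^j$, with this $U$ and a database $X$ witnessing that $\bar a^j$ is essential. More than $\beta k$ indices $j$ yield the same tuple $\bar z$.

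This $\bar z$ differs from each $\bar a^j$, because its support lies in $U$. By essentiality, $\bar z\notin G$. So case (ii) of Claim~\ref{cl:encode} holds, and each of these $\bar a^j$ has an entry $a^j_p\in E$ with $a^j_p\ne z_p$. By Claim~\ref{cl:imitate}, the support of that entry meets $\supp(\bar a^j)\setminus U$. The entries are therefore distinct for distinct $j$, which contradicts $|E|\le\beta k$.

Now let $U_\Phi$ be the union of the supports of all essential tuples, over all $\tau$. Its size is bounded in terms of the schema, $k$ and $c$. The value $\Phi(T(X))$ is true iff, for some $\tau$, a tuple essential for $\tau$ has type $\tau$ in $X^+$. By Claim~\ref{cl:local}, this is determined by $\tp_s(X,\bar u)$, where $\bar u$ lists $U_\Phi$. Taking $k'$ to be the maximum of $s$ and the bound on $|U_\Phi|$ proves Lemma~\ref{lem:switch}. \qed

\end{document}
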